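\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}
\newcommand\PP{{\mathbb{P}}}
\newcommand\oo{{\mathcal O}}
\newcommand\Tr{\operatorname{Tr}}

\title{Double covers of elliptic surfaces and canonical surfaces of degree up to $35$ in $\PP^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that smooth regular surfaces embedded in $\PP^5$ by their complete canonical system exist in every degree from $11$ to $35$. This is the whole range in which the expected number of moduli is non-negative. Next, we prove that the possible irregularities of a canonically embedded surface in $\PP^5$ are exactly $0$, $1$, $2$ and $3$.
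\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a smooth complex projective surface whose canonical map is an embedding. If $p_g\leq5$, then $S$ is a complete intersection \cite{Cat97}. The first open case is therefore $p_g=6$, and we then call $S$ a \emph{canonical surface in $\PP^5$}. The inequalities of Castelnuovo and Bogomolov--Miyaoka--Yau give
$$11\leq K_S^2\leq 9(7-q),$$
and one would like to know which degrees $K_S^2$ and which irregularities $q$ occur (see \cite{Cat16}).

Regular examples of degrees $11$ to $17$ were found by Catanese \cite{Cat97} as Pfaffian varieties. G.~and M.~Kapustka \cite{KK} reached degree $18$ by bilinkage and expected it to be the maximum. Catanese \cite{Cat16} then embedded a bidouble cover of degree $24$, which is the highest degree we know of in the literature. His surfaces of degree $56$ in \cite{Cat17} have a birational but non-injective canonical map. Our main result is the following.

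\begin{thm}\label{main}
For every integer $d$ with $11\leq d\leq35$ there is a surface of general type with $K^2=d$, $p_g=6$, $q=0$ whose canonical map is an embedding.
\end{thm}

We construct the surfaces with $18\leq d\leq 35$, and no computer is needed to check them. The expected number of moduli is $10\chi-2K^2=70-2d$, so the theorem covers all degrees for which this number is non-negative. We do not decide which of the degrees $36,\dots,63$ occur. For the irregularity we have a complete answer.

\begin{thm}\label{irr}
A canonical surface in $\PP^5$ has $q\leq3$. For each $q\in\{0,1,2,3\}$ there is one with irregularity $q$ and degree $11+7q$.
\end{thm}

Our surface with $q=3$ is isogenous to a product of curves. It answers \cite[Question 1.4]{Cat17} as stated, although the case of main interest there, $q=0$, is not settled here. Very ampleness for certain surfaces with $q=3$ and $K^2=24$ in abelian threefolds is asserted by Cesarano \cite{Ces}; we do not use this.

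The idea of the proof of Theorem \ref{main} is to start, as in \cite{Cat99,Cat16}, from a bidouble cover of a rational surface whose canonical system is spanned by three pencils. Branching the cover also at nodes raises the degree, but the canonical map then identifies the two points over each node. We therefore keep only one of the three involutions, whose quotient is a nodal elliptic surface, and deform this elliptic surface until its nodes lie in different fibers. As in the local-to-global problems of \cite{BW}, the obstructions lie in a second cohomology group; we compute it by residues.

In Section \ref{sec-pre} we give an embedding criterion and a deformation lemma, and obtain the degrees $18$ to $24$. In Section \ref{sec-con} we construct the degrees $25$ to $35$ from two tangent conics. Theorem \ref{irr} is proved in Section \ref{sec-irr}, independently of the rest.

\section{Preliminaries}\label{sec-pre}
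A \emph{pair} is a subscheme of length two. A morphism \emph{contracts} a pair if it is constant on it, and \emph{separates} it otherwise. A pair is \emph{vertical} if it lies in a fiber of the fibration at hand.

\begin{constr}\label{datum}
A \emph{datum} $(Z,H,N,B)$ consists of
\begin{itemize}
\item a smooth regular surface $Z$ with an elliptic fibration over $\PP^1$ whose fiber class $F$ is $K_Z$;
\item a sum $N$ of $\nu$ disjoint $(-2)$-curves;
\item a globally generated line bundle $H$ of degree $1$ on each of these curves, with $h^0(H)=4$ and $H^2=H\cdot F+2$;
\item a divisor $B\in|2H-2F+N|$.
\end{itemize}
If $B$ is smooth and disjoint from $N$, we take the double cover $S'\to Z$ branched along $B+N\sim2(H-F+N)$. Contracting the $\nu$ exceptional curves over $N$ gives a smooth surface $S$.
\end{constr}

\subsection{An embedding criterion}
Let $\psi\colon Z\to\PP^3$ be given by $|H|$, and let $\mathbf b,\mathbf n$ be equations of $B,N$. Consider the following conditions.
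\begin{enumerate}
\item[(a)] No pair in $B$ is contracted by $\psi$.
\item[(b)] If $\psi$ contracts a vertical pair $\zeta$, and $u\in H^0(F)$, $s\in H^0(H)$ are invertible on $\zeta$, then $\mathbf bu^2$ and $\mathbf ns^2$ are linearly independent on $\zeta$.
\item[(c)] The components of $N$ lie in distinct fibers.
\end{enumerate}
By Riemann--Roch $h^1(H)=0$, so the sections of $H$, like those of $K_Z$, extend in families of data. The pairs violating (a) or (b) form a closed subset of the relative Hilbert scheme. Hence (a) and (b) are open conditions.

\begin{lemm}\label{emb}
The surface $S$ has $p_g=6$, $q=0$ and $K^2=2H^2+\nu$. If \textup{(a), (b), (c)} hold, its canonical map is an embedding.
\end{lemm}
\begin{proof}
The class $K_{S'}$ is the pull-back of $H+N$, and $H^i(H+N)=H^i(H)$ because $H+N$ has degree $-1$ on the components of $N$. This gives the invariants, and
$$H^0(K_S)=\sqrt{\mathbf b}\,H^0(F)\oplus\sqrt{\mathbf n}\,H^0(H).$$
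This system has no base points. The second summand cuts out the $\nu$ points over $N$ as a reduced scheme, and by (c) the first summand separates them.

Suppose that a pair $\xi$ avoiding these points is contracted. The quotient $\sqrt{\mathbf b}\,u/(\sqrt{\mathbf n}\,s)$ separates the fibers of the double cover, so $\xi$ maps isomorphically to a pair $\zeta\subset Z$, which is contracted by $\psi$. If $\sqrt{\mathbf b}$ vanishes on $\xi$, then $\zeta\subset B$, against (a). Otherwise $\sqrt{\mathbf b}$ is invertible on $\xi$, the pair $\zeta$ is vertical, and $\mathbf bu^2/(\mathbf ns^2)$ is constant on it, against (b).
\end{proof}

\subsection{Deformations}
For a sum $D$ of distinct smooth curves $D_i=\{g_i=0\}$ on $Z$, let $\Omega(D)$ be the sheaf generated by $\Omega^1_Z$ and the forms $dg_i/g_i$ (cf.\ \cite{Cat84}).

\begin{lemm}\label{def}
Let $(Z,H,N,B)$ be a datum with $B=B^\circ+N'$, where $0\leq N'\leq N$ and $B^\circ$ is smooth without vertical components. Let $\mathcal G$ be a finite set of smooth rational curves $\Gamma\not\subset B+N$ with $\Gamma^2\leq-2$. Assume that
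\begin{equation}\label{van}
H^0(\Omega(B^\circ+N+\Gamma)\otimes F)=0\qquad\text{for }\Gamma=0\text{ and for each }\Gamma\in\mathcal G.
\end{equation}
Then the datum has arbitrarily small deformations in which $B$ is smooth and disjoint from $N$, and to which no curve of $\mathcal G$ lifts.
\end{lemm}
\begin{proof}
The deformations of $Z$ together with effective divisors $D_i$ have tangent space $\mathbb H^1$ and obstructions in $\mathbb H^2$ of the complex
$$\mathcal T(D_1,D_2,\dots)=\bigl[T_Z\to\textstyle\bigoplus\oo_{D_i}(D_i)\bigr].$$
For distinct smooth curves, dualizing it gives the residue sequence $0\to\Omega^1_Z\to\Omega(D)\to\bigoplus\oo_{D_i}\to0$. By Serre duality, \eqref{van} thus says that $\mathbb H^2(\mathcal T(B^\circ,N,\Gamma))=0$. Addition of divisors gives an exact sequence
$$0\to\mathcal T(B^\circ,N,\Gamma)\to\mathcal T(B,N,\Gamma)\to\oo_{N'}(B)[-1]\to0,$$
and $\oo_{N'}(B)$ is trivial. So $\mathbb H^2(\mathcal T(B,N,\Gamma))=0$, the Kuranishi space of $(Z,B,N)$ is smooth, and its tangent space surjects onto $H^0(\oo_{N'}(B))$. Along a general arc $B$ therefore moves off $N'$, and its total space is smooth. Hence the general deformation of $B$ is smooth and, as $B$ has degree $0$ on each component of $N$, disjoint from $N$.

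For $\Gamma\in\mathcal G$, the same vanishing shows that the tangent space surjects onto $H^1(\oo_\Gamma(\Gamma))\neq0$. So $\Gamma$ lifts only over a proper closed subspace. Finally, $H$ deforms because $2H=B+2K_Z-N$ does and $q(Z)=0$.
\end{proof}

\subsection{Elliptic double covers of rational surfaces}\label{ss-Y}
From now until the end of Section \ref{sec-con}, $\{j,k\}=\{1,2\}$. Let $Y$ be a smooth rational surface with three fibrations $t,u_1,u_2\colon Y\to\PP^1$ in rational curves, with fiber classes $F,M_1,M_2$. Let
$$B_j=\{\delta_j=0\}\in|F-K_Y+M_k-M_j|$$
be smooth curves meeting transversally. Let $\pi\colon Z\to Y$ be the minimal resolution of the double cover branched along $B_1+B_2$, with exceptional divisor $N_0$. Then $Z$ is a regular elliptic surface with $K_Z=\pi^*F$, which we again denote by $F$.

Write $\pi^*B_j=2R_j+N_0$ and $R_j=\{y_j=0\}$. Thus $Z$ is the surface $\delta_2y_1^2=\delta_1y_2^2$ in a $\PP^1$-bundle over $Y$ with fiber coordinates $(y_1:y_2)$. Put
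$$H=R_1+\pi^*M_1\sim R_2+\pi^*M_2,\qquad L=M_1+M_2-F-K_Y.$$
The covering involution acts on $H|_{R_1}$ and $H|_{R_2}$ with opposite signs, so
$$H^0(H)=y_1H^0(M_1)\oplus y_2H^0(M_2).$$
In particular $H$ is globally generated. It has degree $1$ on the components of $N_0$, and
\begin{equation}\label{num}
H^2=H\cdot F+2=4+F\cdot(M_1+M_2),\qquad 2H-2F+N_0\sim\pi^*L.
\end{equation}

If $\psi$ contracts a pair $\zeta$, then each $y_j$ is zero or invertible on $\zeta$, and $\zeta$ maps isomorphically to a pair $\eta\subset Y$ of one of two kinds.
\begin{itemize}
\item \emph{First kind} (when $y_k|_\zeta=0$): $\eta\subset B_k$ and $u_j$ contracts $\eta$.
\item \emph{Second kind}: $u_1$ and $u_2$ contract $\eta$, and $\delta_1s_1^2=c\,\delta_2s_2^2$ on $\eta$ for some $c\neq0$. Here $s_j\in H^0(M_j)$ is invertible on $\eta$.
\end{itemize}
We shall use two immediate consequences.
\begin{enumerate}
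\item[($*$)] A pair of the second kind which meets $B_1\cup B_2$ contains a point of $B_1\cap B_2$.
\item[($**$)] A $(-1)$-curve contracted by $u_1$ and $u_2$, which meets $B_1$ and $B_2$ once each and at different points, contains no pair of either kind.
\end{enumerate}

The next proposition is Catanese's example \cite{Cat16}, with triple points imposed on the branch curve as in \cite{Cat99}.

\begin{prop}\label{low}
Theorem \ref{main} holds for $18\leq d\leq24$.
\end{prop}
\begin{proof}
Let $Y$ be the blow-up of $\PP^1\times\PP^1$ at $24-d$ general points, with rulings $F$ and $M=M_1=M_2$. The class $F-K_Y$ is very ample on this del Pezzo surface. The system $|L|$ contains a smooth section $C$ of $u_1$, the graph of a function of degree $4$ through the chosen points. Take $B_1,B_2$ general, $N=N_0$ and $B=\pi^*C$.

Condition (a) holds because $u_1$ embeds $C$. A vertical pair contracted by $u_1$ lies in an exceptional curve, so (b) follows from ($**$). The curve $B_1$ contains a one-dimensional family of vertical pairs, and a general $B_2$ contains none of them; this is (c). The degree is $12+(F-K_Y)^2=d$.
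\end{proof}

\section{Two tangent conics and canonical surfaces of degrees $25$ to $35$}\label{sec-con}
\subsection{The rational surface}
Let $G_1,G_2\subset\PP^2$ be smooth conics which meet transversally at $O$ and $Q$ and are tangent at $P$. Let $P'$ be their common point infinitely near to $P$. Choose an effective divisor $D_j$ of degree $3$ on $G_j\setminus\{O,P,Q\}$. Let $Y$ be the blow-up of $O,P,P',Q,D_1,D_2$, where a double point of $D_j$ is blown up twice along $G_j$. We denote by $\ell$ the class of a line and by $e_O,e_P,\dots,d_1,d_2$ the total exceptional divisors. Strict transforms keep their names.

Let $t$ be the projection from $O$, so that $F=\ell-e_O$. Let $w_j\colon Y\to\PP^1$ be given by the pencil $|2\ell-e_O-d_j|$, and let $A_j$ be a general fiber of $w_j$. We put
$$B_j=G_j+A_j.$$
This is a union of two disjoint sections of $t$. The set $B_1\cap B_2$ consists of nine points in nine distinct smooth fibers of $t$, and each of them moves with $A_1,A_2$. We use two configurations.

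\smallskip\noindent
\emph{Configuration I.} The divisors $D_1=\sum a_i$ and $D_2=\sum b_i$ are cut by three lines $n_1,n_2,n_3$ through $O$. We put $n_4=e_P-e_{P'}$, $n_5=e_Q$ and
$$M_j=2\ell-d_k-e_P\ \sim\ G_k+e_O+e_{P'}+e_Q.$$

\noindent
\emph{Configuration II.} Here $D_j=2P_j+Q_j$. The lines joining $O$ to $P,Q,P_1,P_2,Q_1,Q_2$ are distinct, and the line $\ell_\infty=P_1P_2$ contains no other center of blow-up. We let $n_1,n_2,n_3$ be the $(-2)$-curves over $P_1,P_2,P$, and put
$$M_j=3\ell-d_k-e_{P_1}-e_{P_2}-e_P-e_Q\ \sim\ G_k+e_O+e_{P'}+\ell_\infty.$$

In both cases $M_j$ is orthogonal to the four curves displayed and $K_Y\cdot M_j=-2$. So $M_j$ defines a fibration $u_j$ in rational curves, and we take the displayed divisor as the fiber $u_j=\infty$. We are in the situation of \S\ref{ss-Y}, with $H^2=8$ in Configuration I and $H^2=10$ in Configuration II.

Each singular fiber of $t$ has the form $e+e'$ or $e+n_i+e'$ with $(-1)$-curves $e,e'$, which we call its \emph{ends}. Its preimage in $Z$ has type $I_2$ or $I_4$. In the second case $\pi^*n_i=N_i^++N_i^-$ is a sum of two disjoint curves. Every component of every $\pi^*n_i$ is a $(-2)$-curve on which $H$ has degree $1$.

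Let $\Delta$ be the set of vertical pairs of $Y$ which are contracted by $(u_1,u_2)$ and lie neither in $e_{P'}$ nor in $e_Q$. By ($**$), and since $u_1$ embeds $e_Q$ in Configuration II, it contains all vertical pairs of the second kind.

\begin{lemm}\label{Delta}
We have $\dim\Delta\leq1$. Every pair of $\Delta$ is separated by $w_1$ or $w_2$, and all but finitely many are separated by both.
\end{lemm}
\begin{proof}
Consider a singular fiber not passing through $P$ or $Q$. Up to exchanging the indices, the degrees of $(M_1,M_2)$ on its components are
$$(0,1),(1,1),(1,0),\quad\text{or}\quad(2,1),(1,1),(0,1),\quad\text{or}\quad(3,2),(0,1).$$
So $(u_1,u_2)$ is birational on this fiber, and hence on the general fiber. Since $(u_1,u_2)$ contracts no vertical curve other than $e_{P'}$ and possibly $e_Q$, we get $\dim\Delta\leq1$. The fibers just listed contain finitely many pairs of $\Delta$. On each of them $w_1$ embeds one end, $w_2$ embeds the other, and $u_1$ embeds $n_i$, so these pairs are separated by $w_1$ or $w_2$.

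Both $w_j$ embed the smooth fibers. In the fibers through $P$ and $Q$, both embed the line and contract the rest, which contains no pair of $\Delta$.
\end{proof}

\begin{prop}\label{generic}
Let $E$ and $E'$ be disjoint reduced sums of curves $n_i$, with $n_5\not\subset E'$. Let $C\in|L+E|$ be a smooth irreducible curve disjoint from $E$. Assume that
\begin{enumerate}
\item $C$ is transversal to $G_1,G_2$, and both maps $(u_j,w_k)$ are birational on $C$;
\item $(u_1,u_2)$ contracts finitely many pairs of $C+E'$, and finitely many pairs of $\Delta$ meet $E'$;
\item no pair in $(C+E')\setminus(G_1\cup G_2)$ contracted by $(u_1,u_2,w_1,w_2)$ is of the second kind for general $A_1,A_2$.
\end{enumerate}
Then for general $A_1,A_2$ and any $0\leq N'\leq\pi^*E'$, the datum with
$$N=N_0+\pi^*E+N',\qquad B=\pi^*C+N'$$
satisfies \textup{(b)}, and every pair of $B$ contracted by $\psi$ maps isomorphically into $C\cap G_1$ or $C\cap G_2$. In particular \textup{(a)} holds if $C\cdot G_1=C\cdot G_2=1$.
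\end{prop}
\begin{proof}
If a fixed pair $\eta$ misses $G_j$ and is separated by $w_j$, then the line spanned by $\delta_j|_\eta$ determines $A_j$, and it is general when $A_j$ is. We use this repeatedly. Note also that $B_1\cap B_2$ misses $C+E'$.

A pair of the first kind lies in $G_k$, or lies in $A_k$, or is $\{p,p'\}$ with $p\in A_k$ and $p'\in G_k$. In the last case $u_j(p)=\infty$, so $p$ is a general point of $e_O$ or $\ell_\infty$; in particular $p\notin C$. By (1), a general $A_k$ contains no pair of $C$ contracted by $u_j$. As $E'$ misses $B_k$, pairs of the first kind in $C+E'$ lie in $C\cap G_k$. By (2), only finitely many pairs of $C+E'$ can be of the second kind. Each is excluded by ($*$), by (3), or by the opening remark. This proves the assertion about $B$.

We turn to (b). Let $\zeta$ be a vertical pair contracted by $\psi$, with image $\eta$ and with $y_j$ invertible on $\zeta$. Let $\gamma$ and $\mathbf e$ be equations of $C$ and $E$. It suffices to show that $\eta$ misses $E'$ and that
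\begin{equation}\label{ind}
\gamma u^2\quad\text{and}\quad\mathbf e\,\delta_js_j^2\quad\text{are independent on }\eta.
\end{equation}
If $\eta$ is of the first kind, it is one of the pairs $\{p,p'\}$ above, which depend only on $A_k$. It lies in a smooth fiber, misses $G_j$, and $\gamma(p)\neq0$. Since $w_j$ separates it, \eqref{ind} holds for general $A_j$.

Let $\eta\in\Delta$ be of the second kind. We know that $\eta\not\subset C$. By (2), ($*$) and Lemma \ref{Delta}, it misses $E'$. Suppose that it meets $E$ or $B_1\cap B_2$. Then $\mathbf e\delta_j$ vanishes at a point of $\eta$ where $\gamma$ does not. It does not vanish on all of $\eta$, because $E$ contains no pair of $\Delta$ and the points of $B_1\cap B_2$ lie in distinct smooth fibers. So \eqref{ind} holds. In the remaining case, the failure of \eqref{ind} makes both $\delta_1s_1^2$ and $\delta_2s_2^2$ proportional to $\gamma u^2/\mathbf e\neq0$ on $\eta$. This determines $A_i$ whenever $w_i$ separates $\eta$. By Lemma \ref{Delta}, it happens only for $(A_1,A_2)$ in a subset of $\PP^1\times\PP^1$ of dimension at most one.
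\end{proof}

To check \eqref{van} we use residues. For a curve $C\subset Y$ finite over $\PP^1$ and $\varphi\in H^0(C,F)$, let $\Tr\varphi\in H^0(\oo_{\PP^1}(1))$ be the trace. For an end $e$, let $\tau_e(\varphi)$ be the sum of the values of $\varphi$ on $C\cap e$, with multiplicities, in a trivialization of $F$ along the fiber. We say that $\varphi$ is \emph{balanced} on a singular fiber if $\tau_e(\varphi)=\tau_{e'}(\varphi)$. If $\Tr\varphi=0$ and $C$ meets the fiber only in its ends, this means $\tau_e(\varphi)=0$.

\begin{lemm}\label{res}
Let $C$ be smooth and irreducible, with $\pi^*C$ smooth and $K_Y\cdot C<0$. Let $V$ be a reduced vertical divisor on $Z$ containing no whole fiber, and let $\omega\in H^0(\Omega(\pi^*C+V)\otimes F)$. Then the residue of $\omega$ along $\pi^*C$ comes from a section $\varphi\in H^0(C,F)$ with $\Tr\varphi=0$. It is balanced on each singular fiber for which $V$ contains neither $\pi^*e$ nor $\pi^*e'$. If $\varphi=0$, then $\omega=0$.
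\end{lemm}
\begin{proof}
We have $H^0(\pi^*C,F)=H^0(C,F)\oplus H^0(C,K_Y)=H^0(C,F)$. The residue theorem on a general fiber gives $\Tr\varphi=0$. On $\pi^*e$ it gives $2\tau_e(\varphi)+r=0$, where $r$ is the sum of the residues along $N_i^\pm$ (and $r=0$ for a fiber $e+e'$). The same holds for $e'$.

Let $\varphi=0$. The fibration has fibers of type $I_2$, so it is not isotrivial, and the conormal sequence of a general fiber does not split. Hence $\omega$ is pulled back from $\PP^1$. Each fiber has a reduced component along which $\omega$ is regular, so $\omega\in H^0(\Omega^1_{\PP^1}(1))=0$.
\end{proof}

For each fiber $e+n_i+e'$ put $\Gamma_i=\pi^*e$. If $N_i^+$ and $N_i^-$ stay in one fiber of a small deformation of $Z$, then the rest of that fiber specializes to the disconnected curve $\pi^*e+\pi^*e'$, so $\Gamma_i$ lifts. Therefore
\begin{equation}\label{cc}
\text{(c) holds in a small deformation if no $\Gamma_i$ with $N_i^++N_i^-\leq N$ lifts to it.}
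\end{equation}

\subsection{Degrees $25$ to $34$}
We take Configuration I in affine coordinates $(t,x)$, with $O$ and $P$ the points at infinity of the $x$-axis and the $t$-axis. The conics $G_j$ have equations
$$g_1=x(t+1)-8,\qquad g_2=x(t-1)+4,$$
so $Q=(\frac13,6)$. The lines $n_1,n_2,n_3$ are $t=0,-3,3$. Thus
$$a_1,a_2,a_3=(0,8),(-3,-4),(3,2),\qquad b_1,b_2,b_3=(0,4),(-3,1),(3,-2).$$
Of the seven points $a_i,b_i,P$, no three are collinear and no six lie on a conic. We have $u_j=s_j/g_k$ and $w_j=f_j/g_j$, where
\begin{align*}
s_1&=x^2-3x-2t-4,& f_1&=x+t^2-t-8,\\
s_2&=x^2-6x+8t-16,& f_2&=2x+t^2+t-8.
\end{align*}
The class $L=6\ell-2d_1-2d_2-3e_P-e_{P'}-e_Q$ contains the sum $\Theta$ of the three smooth conics
\begin{gather*}
\Theta_1\colon 2x^2-(t-3)x-8=0,\qquad \Theta_2\colon x^2+(4t-12)x-12t+32=0,\\
\Theta_3\colon x^2-(5t+12)x+12t+32=0.
\end{gather*}
Indeed, $\Theta_i$ passes through $P$ and through $a_h,b_h$ for $h\neq i$; moreover $P'\in\Theta_1$ and $Q\in\Theta_2$. On $Y$ the three conics meet only at $X=(\frac{16}3,\frac83)$, which is an ordinary triple point of $\Theta$.

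\begin{lemm}\label{I-hyp}
For $0\leq m\leq5$ a general $C_m\in|L+n_1+\dots+n_m|$ is smooth, irreducible and disjoint from $n_1,\dots,n_m$. The systems $|C_0|$ and $|C_5|$ cut on $G_j$ the complete systems of degree $1$ and $2$. Proposition \ref{generic} applies to
$$(C,E,E')=(C_0,\,0,\,n_1+\dots+n_4)\quad\text{and}\quad(C_5,\,n_1+\dots+n_5,\,0).$$
\end{lemm}
\begin{proof}
The curve $\Theta$ has arithmetic genus $1$, and $L$ has degrees $0,0,1$ on its components. A section of $L|_\Theta$ vanishing at $X$ vanishes on $\Theta_1\cup\Theta_2$, hence doubly at $X$ on $\Theta_3$, hence everywhere. So $h^0(L|_\Theta)=1$ and $h^1(L|_\Theta)=0$. It follows that $h^1(L)=0$ and that $|L|$ is a pencil without base point at $X$. Thus $C_0$ is smooth. Since $L+n_1+\dots+n_m$ is trivial on $n_1,\dots,n_m$ and $h^1(L)=0$, it has a section with no zero on these curves. They contain the singular points of the connected curve $C_0+n_1+\dots+n_m$, so Bertini's theorem gives the first claim.

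A sextic of $|L|$ restricts to $G_j$ as $x^6(t^3-9t)^2(t-\frac13)h_j(t)$ with $\deg h_j\leq1$. If $h_j=0$, the residual quartic is singular at $P$ and at the points of $D_k$. It is then a union of two conics through these four points, one of which contains two points of $D_j$; this is impossible. So $|L|$ cuts a complete system on $G_j$. The same follows for $|C_5|$, by adding a section which does not vanish at $G_j\cap n_5$.

The morphism $(u_j,w_k)$ is birational, which gives (1). Its fibers of positive dimension are reduced. They are the three lines joining points of $D_k$, the three exceptional curves over $D_j$, and $G_k+e_{P'}+e_Q$.

The curves $C_0$ and $C_5$ have bidegrees $(3,3)$ and $(7,7)$ for $(u_1,u_2)$. They are mapped birationally, for otherwise they would lie in a member of $|M_1+M_2|$, a system of plane quartics. In the $(u_1,u_2)$-plane, $n_1,\dots,n_4$ and the line $OP$ become lines with $du_1/du_2=-1,\frac12,2,-\frac14,1$. These lines are distinct, and (2) follows.

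By the description of the fibers of $(u_j,w_k)$, a pair as in (3) lies in $e_{P'}\cup e_Q$. For $C_5$ it lies in $e_{P'}$, and ($**$) applies. For $C_0+n_1+\dots+n_4$ we must compare the point $C_0\cap e_Q$ with the points $C_0\cap e_{P'}$ and $n_4\cap e_{P'}$. Put $\sigma=g_1/g_2$. From the equations above, and independently of $A_1,A_2$,
$$\frac{\delta_1s_1^2}{\delta_2s_2^2}=-\frac\sigma2\ \text{ on }e_Q,\qquad\frac{\delta_1s_1^2}{\delta_2s_2^2}=\frac\sigma{16}\ \text{ on }e_{P'}.$$
At $n_4\cap e_{P'}$ we have $\sigma=1$. On $e_Q$ and on $e_{P'}$ the equation of $C_0$ is linear, so it is determined by its values on $G_1$ and $G_2$. Hence the values of $\sigma$ at its zeros are
$$\sigma_Q=-2\,h_1(\tfrac13)/h_2(\tfrac13),\qquad\sigma_{P'}=64\,h_1'/h_2'.$$
We need $-8\sigma_Q\neq1$ and $-8\sigma_Q\neq\sigma_{P'}$. The first holds for $\Theta$, where $\sigma_Q=-\frac12$. The second holds for the sextic through $O$: there $h_1,h_2$ are non-zero multiples of $t+1,t-1$, so $\sigma_{P'}=16\sigma_Q\neq0$. Both therefore hold for a general $C_0$.
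\end{proof}

\begin{lemm}\label{I-rank}
Let $\varphi\in H^0(C_m,F)$ have trace zero. If $m\leq4$, assume that $\varphi$ is balanced on all singular fibers, except possibly one which contains some $n_i$ with $i\leq m$. Then $\varphi=0$.
\end{lemm}
\begin{proof}
Otherwise we get, by specialization, a non-zero section $\varphi$ on $\Theta+n_1+\dots+n_m$ satisfying the same conditions. On $\Theta_i$ it is an affine function $\mu_ix+l_i(t)$.

For $i\leq3$, balance on the fiber of $n_i$ means $\sum_{h\neq i}\mu_h=0$. If also $i\leq m$, then $\varphi$ is constant on $n_i$, which meets $\Theta_i$ twice, so $\mu_i=0$. In all cases $\mu_1=\mu_2=\mu_3=0$. The $l_i$ have sum zero and agree at $X$, so $l_i=\kappa_i(t-\frac{16}3)$ with $\sum\kappa_i=0$.

Balance on the fiber through $Q$ gives $\kappa_2=0$, and balance on the fiber through $P$ gives $\kappa_1=0$. If $m\geq4$, constancy on $n_4$ gives $\kappa_2=\kappa_3$. This settles $m\leq4$. For $m=5$, the section $\varphi-l_2$ vanishes on $\Theta_2\cup\Theta_3$, hence doubly at $X$ on $\Theta_1$. As $t|_{\Theta_1}$ is unramified at $X$, we get $\kappa_1=\kappa_2=\kappa_3=0$.
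\end{proof}

\begin{prop}\label{mid}
Theorem \ref{main} holds for $25\leq d\leq34$.
\end{prop}
\begin{proof}
For $d\leq33$ write $d=25+2m+\epsilon$ with $\epsilon\in\{0,1\}$, and put
$$N'=\pi^*(n_1+\dots+n_m)+\epsilon N^+_{m+1},\qquad N=N_0+N'.$$
Then $2H^2+\nu=d$. By Proposition \ref{generic}, the divisor $\pi^*C_0+N'$ satisfies (a) and (b). So does $B=\pi^*C_m+\epsilon N^+_{m+1}$ for a general $C_m$ near $C_0+n_1+\dots+n_m$, and $\pi^*C_m$ is smooth. Since $K_Y\cdot C_m=-1$, Lemmas \ref{res} and \ref{I-rank} give \eqref{van} for $\mathcal G=\{\Gamma_1,\dots,\Gamma_m\}$. We conclude by Lemma \ref{def}, \eqref{cc} and Lemma \ref{emb}.

For $d=34$ take $N=N_0+\pi^*(n_1+\dots+n_5)$ and $B=\pi^*C_5$, so that $\nu=18$. Let $\bar G_j\subset R_j$ be the curve over $G_j$. It is a section with $\bar G_j^2=-3$, and it is a connected component of a fiber of $\psi$. By Proposition \ref{generic}, (b) holds, and (a) fails only for the two pairs $\zeta_j=B\cap\bar G_j$.

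As $K_Y\cdot C_5<0$, Lemma \ref{I-rank} gives $H^0(B,F)=H^0(Z,F)$. Equivalently $h^1(Z,B)=0$. By Lemma \ref{res}, \eqref{van} holds for $\Gamma_1,\dots,\Gamma_4$. It also holds for $\bar G_j$. Indeed, a form with residue $u\in H^0(F)$ along $B$ has residue $-12u$ along $\bar G_j$. For $i\leq3$, the preimages of the two ends adjacent to $n_i$ both meet $B$ six times, while only one of them meets $\bar G_j$. The residue theorem forces $u$ to vanish on these three fibers. So $u=0$, and the form vanishes by Lemma \ref{res}.

Choose a small deformation $(Z_s,H_s,N_s,B_s)$ to which none of $\Gamma_1,\dots,\Gamma_4,\bar G_1,\bar G_2$ lifts. Then (b) and (c) hold for all members of $|B_s|$ near $B_s$, and any pair violating (a) is near $\zeta_1$ or $\zeta_2$.

The map $\psi_s$ contracts no curve near $\bar G_j$. For such a curve would have class a multiple of $[\bar G_j]$, so this class would stay algebraic; since $\chi(\bar G_j)=1$ and $h^2(\bar G_j)=0$, the curve $\bar G_j$ would lift. Moreover $\psi_s$ is birational. Indeed, $(w_1,w_2)$ separates the points of a general fiber of $(u_1,u_2)$, so for general $A_1,A_2$ some fiber of $\psi$ is a reduced point, and this persists. Hence the pairs near $\zeta_j$ contracted by $\psi_s$ form a set of dimension at most one. Each imposes two conditions on $|B_s|$, because $\zeta_j$ does so on $|B|$ by Lemma \ref{I-hyp}, and $h^1(B)=0$. A general member of $|B_s|$ near $B_s$ thus satisfies (a), and Lemma \ref{emb} applies.
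\end{proof}

\subsection{Degree $35$}
We take Configuration II in affine coordinates $(x,y)$, with
\begin{gather*}
G_1\colon 4xy=(3-y)(1+y),\qquad G_2\colon 9xy=(4-x)(2+x),\\
P=(1,1),\qquad Q=(\tfrac85,\tfrac35),\qquad O=(x_O,y_O)=(-\tfrac87,-\tfrac37).
\end{gather*}
The points $P_1,P_2$ are the points at infinity of the $x$-axis and the $y$-axis, and $Q_j\in G_j$ is general. Put $E=n_1+n_2+n_3$. Then $|L+E|$ is the system of octics with multiplicities $(3,3)$ at each $P_j$ and its infinitely near point, $(2,2)$ at $P,P'$, multiplicity $3$ at $Q$, and multiplicity $2$ at each $Q_j$. A member $C$ has
$$C^2=3,\quad K_Y\cdot C=-1,\quad C\cdot G_j=1,\quad C\cdot M_j=5,\quad C\cdot A_j=8.$$

\begin{lemm}\label{II-rank}
A general $C\in|L+E|$ is a smooth curve of genus $2$ disjoint from $E$. If $\varphi\in H^0(C,F)$ has trace zero and is balanced on all singular fibers, except possibly one which contains some $n_i$, then $\varphi=0$.
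\end{lemm}
\begin{proof}
We specialize to $Q_1=(0,3)$, $Q_2=(4,0)$, and work on the surface obtained by contracting $e_O$. Put $J=xy-\frac{24}{25}$ and $T=xy$. The system contains the curve
$$C_*=\{\gamma_*=0\}=G_1+G_2+\{J=0\}+\{T=0\}.$$
Its singularities are six nodes: $O$, the origin, and
$$U_1=(\tfrac{24}{35},\tfrac75),\quad U_2=(\tfrac25,\tfrac{12}5),\quad V_1=(0,-1),\quad V_2=(-2,0),$$
where $U_j,V_j\in G_j$. The normal bundle has degree $1$ on the three smooth conics and degree $0$ on the two axes. A section of it is determined by its values at $O$ and on $\{T=0\}$, and these are arbitrary. So it has $h^1=0$, and a general section vanishes at no node. Hence $h^1(C_*)=0$ and the general member is smooth and misses $E$. This persists when the $Q_j$ move.

Let $\gamma_1$ be an octic of the system which is divisible by $T$ and does not vanish at $O$. Its one free zero on $G_j$ is $V_j$. Up to constants, therefore,
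\begin{equation}\label{gam}
\frac{\gamma_1}{JT}\Big|_{G_1}=\frac{(y-1)^4(y-\frac35)^2(y-3)}{y^2(y-\frac75)},\qquad
\frac{\gamma_1}{JT}\Big|_{G_2}=\frac{(x-1)^4(x-\frac85)^2(x-4)}{x^2(x-\frac25)}.
\end{equation}
By semicontinuity it suffices to prove the second claim for the curves $\gamma_*+s\gamma_1=0$ with $s\neq0$ small. They miss $O$, so on them $F=\oo_{\PP^2}(1)$. Non-zero solutions $\varphi_s$ would have a non-zero limit in $H^0(C_*,\oo(1))$. This limit is given by affine functions $\alpha,\beta,\sigma_1,\sigma_2$ on $\{J=0\},\{T=0\},G_1,G_2$, where
$$\sigma_1=z+a(x-x_O)+b(y-y_O),\qquad\sigma_2=z+c(x-x_O)+d(y-y_O).$$
Agreement at the nodes and balance on the fibers through $Q,Q_1,Q_2$ give
\begin{equation}\label{match}
\alpha(U_j)=\sigma_j(U_j),\quad\beta(V_j)=\sigma_j(V_j),\quad(\alpha+\sigma_1+\sigma_2)(Q)=0,\quad(\beta+\sigma_j)(Q_j)=0.
\end{equation}

Next we compute the limit of the trace. On a general line $O+rv$, the trace is $\sum\varphi_s/r$. For an affine function $\lambda$ on a curve $\{\gamma=0\}$ of degree $m$ missing $O$, this sum is $m\,\partial_v\lambda-\lambda(O)\,\partial_v\log\gamma$, with derivatives taken at $O$. So the constant $z$ has trace $-z\,\partial_v\log\gamma_1$. In the limit of the trace of $\varphi_s-z$, the conics $\{J=0\}$ and $\{T=0\}$ contribute according to the same formula, and the second point of $G_j$ on the line contributes $\partial_v\sigma_j$. The two points tending to $O$ contribute $2\Phi(v)$, where $\Phi$ is the covector that agrees with the differential of $\sigma_j$ along $G_j$ for $j=1,2$. To see this, extend $\varphi_s-z$ holomorphically near $O$ and note that $\sum1/r=-\partial_v\log\gamma_1$ stays bounded. The resulting identity is linear in $v$. For $v=v_j$ tangent to $G_j$ at $O$ it reads
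\begin{equation}\label{trace}
\partial_v(2\alpha+2\beta+3\sigma_j+\sigma_k)=\alpha(O)\,\partial_v\log J+\beta(O)\,\partial_v\log T+z\,\partial_v\log\frac{\gamma_1}{JT}.
\end{equation}
Finally, balance on the fibers through $P_1,P_2,P$ means the vanishing of, respectively,
\begin{equation}\label{three}
\alpha_x+\beta_x+a,\qquad\alpha_y+\beta_y+d,\qquad(\sigma_1+\sigma_2)(P).
\end{equation}

We must show that \eqref{match}, \eqref{trace} and any two of the conditions \eqref{three} have only the zero solution. The coefficients are rational with denominators prime to $13$, so it suffices to check this modulo $13$. There $O=(-3,-6)$, $Q=(-1,-2)$, $U_1=(7,4)$, $U_2=(3,5)$, and \eqref{match} is equivalent to
\begin{align*}
\alpha(O)&=2z+4a-4b-2c+8d,&\beta(O)&=-2z+4a+3b+4c+6d,\\
\alpha_x&=-6z-a-5b+3c-6d,&\beta_x&=4z+3c-2d,\\
\alpha_y&=2z-a+9b+5c,&\beta_y&=6z+5a+3b,
\end{align*}
together with $2z-8a-8b+7c+2d=0$. We can take $v_1=(0,1)$ and $v_2=(1,3)$. Using \eqref{gam}, the three logarithmic derivatives in \eqref{trace} are $-1,2,8$ for $v_1$ and $-5,-3,-1$ for $v_2$. So \eqref{trace} becomes
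$$z+4a+4b-3d=0,\qquad3z-3a-2b-8c+d=0.$$
With $h=a+b$, the last three equations give $a=7z+5h$, $c=-z+2h$, $d=-4z-3h$. The expressions \eqref{three} are then $7z+4h$, $8z+5h$ and $z+5h$. Any two of them are independent modulo $13$.
\end{proof}

\begin{lemm}\label{II-hyp}
Proposition \ref{generic} applies to $(C,E,0)$ for general $C\in|L+E|$.
\end{lemm}
\begin{proof}
Hypothesis (1) holds because $C\cdot G_j=1$ and $5,8$ are coprime. If (2) failed, the image of $C$ would have bidegree $(1,1)$; but $|M_1+M_2|$ consists of plane sextics.

For (3), let $\mathcal K$ be the projective scheme of pairs in $Y$ contracted by $(u_1,u_2,w_1,w_2)$. We claim that $w_2$ takes finitely many values on $\mathcal K$. It suffices to show that the points of $\mathcal K$ in one fiber of $w_2$ are isolated in $\mathcal K$. Take the fiber formed by the line $OP_2$, the curve $n_2$ and the line $\Lambda=P_2Q_2=\{x=x_2\}$. We have
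$$u_1=x-\frac{(x-1)(x-\frac85)(x-x_2)}{9xy-(4-x)(2+x)}.$$
This function embeds $OP_2$ and $n_2$. It takes the value $x_2$ on $\Lambda$ and at the point $p_0=(-\frac87,-1)$ of $OP_2$. The map $w_1$ embeds $OP_2$ and contracts $n_2$. So a pair of $\mathcal K$ in our fiber either lies in $\Lambda$ or consists of $p_0$ and a point of $\Lambda$.

The point $p_0$ lies on none of $G_1$, $OP_1$, $\{y=0\}$. For general $Q_1$ it is therefore on a smooth fiber of $w_1$, and the fiber of $(u_2,w_1)$ through it is finite. This fiber does not depend on $Q_2$, so it misses a general $\Lambda$, which excludes the second possibility. The double cover $(u_2,w_1)$ exchanges $e_O$ and $\ell_\infty$, so its involution does not preserve $x$. It thus contracts only finitely many pairs of a general $\Lambda$. These are isolated in $\mathcal K$: the map $(u_1,w_2)$ has degree two and has $\Lambda\sqcup\{p_0\}$ as a fiber, so near $\Lambda$ it is just the contraction of $\Lambda$. This proves the claim. The same argument applies to $w_1$, with $p_0=(-2,-\frac37)$.

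Hence $\mathcal K$ is supported in finitely many fibers of $(w_1,w_2)$. This map contracts only $n_1$, $n_2$ and $n_3\cup e_{P'}\cup e_Q$, the last being a whole fiber, and its differential is non-zero elsewhere. The system $|C|$ cuts on $C$ a complete pencil of degree $3$, so its base scheme has length at most one. A general $C$, which misses the $n_i$, can therefore contain a pair of $\mathcal K$ only inside $e_{P'}\cup e_Q$. Now $u_1=\infty$ on $e_{P'}$, while $u_1$ embeds $e_Q\setminus G_2$ in the affine line. So a pair as in (3) lies in $e_{P'}$, and ($**$) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite{Cat97} and Propositions \ref{low} and \ref{mid}, only $d=35$ remains. Take $N=N_0+\pi^*E$ and $B=\pi^*C$, so that $2H^2+\nu=20+15$. Conditions (a) and (b) hold by Proposition \ref{generic} and Lemma \ref{II-hyp}. Lemmas \ref{res} and \ref{II-rank} give \eqref{van} for $\mathcal G=\{\Gamma_1,\Gamma_2,\Gamma_3\}$. We conclude by Lemma \ref{def}, \eqref{cc} and Lemma \ref{emb}.
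\end{proof}

\section{Irregular canonical surfaces}\label{sec-irr}
Theorem \ref{irr} follows from the case $d=11$ of Theorem \ref{main} and the two propositions below.

\subsection{Families of plane quartics}
The examples are relative quartics in $\PP^2$-bundles. Over an elliptic curve, such surfaces and their canonical maps were studied by Takahashi \cite{Tak}.

\begin{prop}
For $q=1,2,3$ there is a canonical surface in $\PP^5$ of irregularity $q$ and degree $11+7q$. For $q=3$ it can be chosen isogenous to a product.
\end{prop}
\begin{proof}
Let $\Sigma$ be a curve of genus $q$. Let $L_1,L_2,L_3$ be non-special globally generated line bundles of degree $q+1$, defining maps $u_i\colon\Sigma\to\PP^1$, and put $R=K_\Sigma+\sum L_i$. On $\PP(\bigoplus L_i)$ let $H$ be the tautological class and let $x_i\in H^0(H-L_i)$ be the coordinates. By adjunction, a smooth $S\in|4H-R|$ has
$$K_S=H|_S,\qquad H^0(K_S)=\textstyle\bigoplus x_iH^0(L_i),\qquad q(S)=q,\qquad K_S^2=11+7q.$$
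The canonical map embeds the fibers over $\Sigma$. So a contracted pair $\xi$ maps isomorphically to a pair $\eta\subset\Sigma$. For each $i$, either $x_i|_\xi=0$, or $x_i$ is invertible on $\xi$ and $u_i$ contracts $\eta$. If $x_i$ and $x_j$ are invertible, then $x_is_i/(x_js_j)$ is constant on $\xi$, where $s_i\in H^0(L_i)$ is invertible on $\eta$.

For $q=1,2$ we take $S=\{\sum c_ix_i^4=0\}$ with $c_i\in H^0(4L_i-R)$. It is smooth if $c_1c_2c_3$ has simple zeros.

\emph{The case $q=1$.} Choose the $L_i$ and $c_i$ general. No pair is contracted by two of the $u_i$. If only $x_i$ is invertible on $\xi$, then $\eta=\{c_i=0\}$, and $u_i$ separates this pair because $4L_i-R\not\sim L_i$.

\emph{The case $q=2$.} Each $c_i$ has a single zero $p_i$. So it suffices that no pair be contracted by all three $u_i$, and that $c_js_i^4$ and $c_is_j^4$ be independent on each pair contracted by $u_i$ and $u_j$. These conditions are open, and we check them on a singular curve. The data deform to a smooth curve: the relations between them follow from $4L_i=4K_\Sigma+p_i+(p_1+p_2+p_3)$, since multiplication by $4$ is \'etale on the relative Picard scheme.

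Let $\Sigma$ be $\PP^1$ with cusps at $t=0,\infty$. For $(\alpha,\beta)\in\mathbb C^2$, the polynomials $\sum_{h=0}^na_ht^h$ with $a_1=\alpha a_0$ and $a_{n-1}=\beta a_n$ are the sections of a line bundle of degree $n$. The invariants $(\alpha,\beta)$ are additive, and they vanish for $K_\Sigma$. With $\omega=e^{2\pi\sqrt{-1}/3}$ we may therefore take
$$c_i=t+\omega^i,\qquad s_i=4+\omega^{-i}t,\qquad H^0(L_i)=\langle s_i,\ t^2(4t+\omega^i)\rangle.$$
By symmetry we need only consider $u_1,u_2$. They embed the Zariski tangent spaces at the cusps. A divisor $\{t,t'\}$ with sum $\sigma$ and product $\varpi$ is contracted by $u_i$ if and only if
$$16\sigma^2-15\varpi+4\sigma(\omega^i+\omega^{-i}\varpi)=0.$$
For $i=1,2$ these two conics in $\operatorname{Sym}^2\PP^1$ meet in the divisors $2\cdot0$ and $2\cdot\infty$, and in the two points with $\varpi=1$ and $16\sigma^2-4\sigma-15=0$. The latter do not lie on the third conic. It remains to see that for them the function
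$$\rho(t)=\frac{(t+\omega^2)(4+\omega^2t)^4}{(t+\omega)(4+\omega t)^4}$$
takes different values at $t$ and $1/t$. Fix a place above $2$. Then $4\sigma$ is a unit which reduces to a primitive cube root of unity. After exchanging $t$ and $1/t$ if necessary, the same is true of $t/4$. So $\rho(1/t)$ is a unit. But $\rho(t)$ is not, since exactly one of $1+\omega t/4$ and $1+\omega^2t/4$ is a unit.

\emph{The case $q=3$.} Let $\Sigma$ be a general plane quartic. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3=\varepsilon_1+\varepsilon_2$ be $2$-torsion classes with non-trivial Weil pairing, and put $L_i=K_\Sigma+\varepsilon_i$. For general $\lambda\in\mathbb C$ let
$$S=\Bigl\{\sum x_i^4+\lambda\sum_{i<j}x_i^2x_j^2=0\Bigr\}.$$
This is a free quotient by $(\mathbb Z/2)^2$ of the product of a smooth quartic and an \'etale cover of $\Sigma$. At least two of the $x_i$ are invertible on $\xi$.

Let $\{i,j,k\}=\{1,2,3\}$. The map $(u_i,u_j)$ is birational onto its image, since $L_i\not\sim L_j$ and $\Sigma$ has no involution. The image has arithmetic genus $9$, so at most six pairs are contracted. There are six odd theta characteristics $\vartheta$ for which $\vartheta+\varepsilon_i$ and $\vartheta+\varepsilon_j$ are odd, and they provide these pairs. For each of them $\vartheta+\varepsilon_k$ is even, hence not effective, so $u_k$ separates it. Thus we may assume that $x_k|_\xi=0$ and that $\eta$ is one of the six pairs.

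We claim that $\theta=s_i^2/s_j^2$ is not constant on $\eta$. Let $\Sigma'\to\Sigma$ be the double cover defined by $\varepsilon_k$, with involution $\iota$, and let $\varepsilon$ be the pull-back of $\varepsilon_i$. Then $H^0(K_{\Sigma'}+\varepsilon)=H^0(L_i)\oplus H^0(L_j)$. If $\theta$ were constant, this system would contract a lift $\eta'$ of $\eta$, so $\varepsilon\sim\eta'-\eta''$ with $\eta''$ effective. Taking norms, and using that $\Sigma$ is not hyperelliptic, we see that $\eta''$ also lies over $\eta$. Hence $\varepsilon\sim D-\iota D$ with $0\leq D\leq\eta'$. As the Weil pairing of $\varepsilon_i$ and $\varepsilon_k$ is non-trivial, $\varepsilon$ is not in the Prym variety, so $\deg D=1$ \cite{Mum}. Then $2D\sim2\iota D$ makes $\Sigma'$, and hence $\Sigma$, hyperelliptic. This proves the claim.

On $\xi$, the function $x_i^2/x_j^2$ is a constant multiple of $1/\theta$ and is a root of $X^2+\lambda X+1$. By the claim, this is possible for only finitely many $\lambda$.
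\end{proof}

\subsection{The bound on the irregularity}
The use of the Gauss map below is modelled on the treatment of the case $q=4$, $p_g=5$ in \cite[\S8]{BNP}.

\begin{prop}
A canonical surface in $\PP^5$ has $q\leq3$.
\end{prop}
\begin{proof}
Suppose that $q\geq4$, so $\chi=7-q\leq3$. A smooth fiber of any fibration of $S$ is embedded by its canonical system, so it is not hyperelliptic and has genus at least $3$.

Assume first that there is a fibration $f\colon S\to\Sigma$ with fibers of genus $g$ over a curve of genus $b\geq2$. By \cite{Bea}, $\chi\geq(g-1)(b-1)$, with equality only if $f$ is smooth and isotrivial; and $q\leq b+g$, with equality only if $S$ is a product. So $b=2$ and $g\in\{3,4\}$. A product with $\Sigma$ has hyperelliptic fibers, so in both cases $q=4$ and $\chi=3$.

If $g=3$, then $S$ is a divisor in the projectivization of $\mathcal E=f_*\omega_{S/\Sigma}$. By adjunction its equation is a section of $\operatorname{Sym}^4\mathcal E\otimes\det\mathcal E^{-1}$. By \cite{Fuj}, $\mathcal E=\oo^2\oplus\mathcal L$ with $\deg\mathcal L=1$. The component of the equation in $\operatorname{Sym}^4(\oo^2)\otimes\mathcal L^{-1}$ vanishes, so $S$ is reducible, a contradiction.

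If $g=4$, then $S=(\Sigma'\times C)/G$, where $G$ acts freely on $\Sigma'$ and faithfully on the fiber $C$, and $C/G$ has genus $2$. So $|G|$ is $2$ or $3$. If $|G|=2$, the fiber $\Sigma'$ of $S\to C/G$ is an \'etale double cover of a curve of genus $2$, hence hyperelliptic. If $|G|=3$, then $G$ acts freely on $C$, and through $C$ freely on $S$. The invariant part of $H^0(K_S)$ has dimension $4$. The two remaining eigensections have a common zero, and the image of this point in $\PP^5$ is fixed by $G$. Both cases are impossible.

So there is no such fibration. By the theorem of Castelnuovo--de Franchis, the kernel of $\bigwedge^2H^0(\Omega^1_S)\to H^0(K_S)$ contains no non-zero decomposable element. Thus $q=4$, and the kernel is zero or is spanned by a symplectic form. Put $d=K_S^2$, so that $c_2=36-d$. The Pl\"ucker relation gives a quadric $W\supset S$. If $W$ is smooth along $S$, the self-intersection of $S$ in $W$ is
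\begin{equation}\label{self}
c_2(N_{S/W})=12d-c_2=13d-36.
\end{equation}
If the kernel is zero, then $\Omega^1_S$ is globally generated and $W=G(2,4)$. The class of $S$ has bidegree $(c_2,d-c_2)$. Then \eqref{self} reads $5d^2-229d+2628=0$, which has no real root.

If the kernel is non-zero, the wedge products span a hyperplane of $H^0(K_S)$. Its base scheme $p$ has length $\epsilon\leq1$. The symplectic form gives an exact sequence
$$0\to T_S\to\oo_S^4\to\Omega^1_S\to\oo_p\to0.$$
Taking Chern characters, we find $d-2c_2=\epsilon$, that is, $3d=72+\epsilon$. So $\epsilon=0$ and $d=24$. Now $W$ is a cone of rank $5$ whose vertex is not on $S$. Its smooth locus retracts onto a three-dimensional quadric, so the class of $S$ there is $d/2$ times the square of the hyperplane class. The self-intersection is therefore $d^2/2=288$, whereas \eqref{self} gives $276$.
\end{proof}

\end{document}
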